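\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{\bf The mean speed of transition fronts in $\R^N$:\\ optimal hypotheses and a sharp logarithmic law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study transition fronts connecting $0$ and $1$ for $u_t=\Delta u+f(u)$ in $\R^N$. Hamel proved that their interfaces satisfy $d(\Gamma_t,\Gamma_s)=|c_f||t-s|+o(|t-s|)$, assuming that $0$ and $1$ are linearly stable and that a planar front, with speed $c_f$, exists. We show that the second assumption is superfluous: for any $f$, a planar front exists as soon as a transition front does. We replace the first one by Lyapunov stability, which is also necessary. We then find the exact size of the remainder for balanced bistable reactions of class $C^2$. Every transition front satisfies $d(\Gamma_t,\Gamma_s)\le K_N\log(1+|t-s|)+O(1)$, with an explicit constant $K_N$ that is attained for every such $f$ and in every dimension.
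\end{abstract}

\tableofcontents

\section{Introduction}

We consider front-like solutions of the reaction-diffusion equation
\begin{equation}\label{eq}
u_t=\Delta u+f(u),\qquad (t,x)\in\R\times\R^N,
\end{equation}
where $f\in C^1([0,1])$ and $f(0)=f(1)=0$. An \emph{entire solution} is a classical solution of \eqref{eq} with values in $[0,1]$. Two stability conditions on the states $0$ and $1$ will appear, and neither is assumed unless we say so. The first is linear stability,
\begin{equation}\label{lin}
f'(0)<0\quad\hbox{and}\quad f'(1)<0.
\end{equation}
The second is Lyapunov stability for the equation $\dot s=f(s)$ in $[0,1]$:
\begin{equation}\label{lyap}
\hbox{for all $\delta\in(0,1)$ there are $s\in(0,\delta)$ and $s'\in(1-\delta,1)$ with $f(s)\le0\le f(s')$.}
\end{equation}
This is much weaker, and it allows ignition and degenerate multistable reactions. We ask when fronts of arbitrary shape exist, when they all have the same mean speed, and how far their motion can deviate from that speed.

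\subsection{Planar fronts}

A \emph{planar front} is a pair $(c,\phi)$ such that
$$\phi''+c\phi'+f(\phi)=0\ \hbox{ and }\ \phi'<0\ \hbox{ in }\R,\qquad\phi(-\infty)=1,\quad\phi(0)=1/2,\quad\phi(+\infty)=0.$$
It gives the solutions $\phi(x\cdot e-ct)$ of \eqref{eq}, with $|e|=1$. If $P(\phi)=-\phi'$ and $Y=P^2/2$, the profile equation becomes
\begin{equation}\label{P}
P'+\frac fP=c,\qquad\hbox{or}\qquad Y'=c\sqrt{2Y}-f.
\end{equation}
Planar fronts correspond exactly to the solutions of \eqref{P} that are positive in $(0,1)$ and vanish at $0$ and $1$. (The associated profile cannot reach $0$ or $1$ at a finite point, by the Cauchy--Lipschitz theorem.) In particular $c$ has the sign of $\int_0^1f$. The reaction is called \emph{balanced} if this integral is zero.

Under \eqref{lin} there is at most one planar front, and there is one if $f$ has a single zero in $(0,1)$, see Fife and McLeod \cite{fm}. If $f$ has more zeros, the front may be replaced by a terrace of fronts joining intermediate states \cite{fm,gm}.

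\subsection{Transition fronts and their global mean speed}

We write $d(A,B)=\inf\{|x-y|;\ x\in A,\ y\in B\}$, and $B(x,r)$ is the open ball. The following notions are due to Berestycki and Hamel \cite{bh}. We use them in the form given in \cite{h}.

\begin{defi}\label{def}
An entire solution $0<u<1$ is a \emph{transition front} if there are open sets $\Omega_t^\pm\subset\R^N$, $t\in\R$, with the following properties.
\begin{itemize}
\item[(i)] The sets $\Omega_t^+$ and $\Omega_t^-$ are disjoint and have the same boundary $\Gamma_t$, and $\R^N=\Omega_t^+\cup\Gamma_t\cup\Omega_t^-$. Each of them contains points arbitrarily far from $\Gamma_t$.
\item[(ii)] For every $R$ there is $r$ such that, for all $t$ and $x\in\Gamma_t$, some points $y^\pm\in\Omega^\pm_t$ satisfy $|y^\pm-x|\le r$ and $d(y^\pm,\Gamma_t)\ge R$.
\item[(iii)] Each $\Gamma_t$ is contained in the union of a fixed number of rotated graphs of continuous functions on open subsets of $\R^{N-1}$. For $N=1$, the number of points of $\Gamma_t$ is bounded.
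\item[(iv)] For every $\eps>0$ there is $M_\eps$ such that, whenever $d(x,\Gamma_t)\ge M_\eps$, one has $u(t,x)\ge1-\eps$ if $x\in\Omega_t^+$ and $u(t,x)\le\eps$ if $x\in\Omega_t^-$.
\end{itemize}
The \emph{global mean speed} of $u$ is the limit of $d(\Gamma_t,\Gamma_s)/|t-s|$ as $|t-s|\to+\infty$, if it exists.
\end{defi}

We shall often use the following direct consequence of (ii) and (iv).
\begin{itemize}
\item[(T)] For all $\eps,R>0$ there is $\rho$ such that, if $x\in\Gamma_t$ or if $\eps\le u(t,x)\le1-\eps$, then $B(x,\rho)$ contains a ball of radius $R$ where $u(t,\cdot)\le\eps$ and one where $u(t,\cdot)\ge1-\eps$.
\end{itemize}
The part of (T) that does not involve $\Gamma_t$ is inherited by locally uniform limits of translates of $u$. By (iv) and (T), the Hausdorff distance between $\Gamma_t$ and $\{u(t,\cdot)=1/2\}$ is bounded. So $d(\Gamma_t,\Gamma_s)$ is determined by $u$ up to a bounded error.

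The main theorem of Hamel \cite{h} says that, if \eqref{lin} holds and a planar front $(c_f,\phi_f)$ exists, then every transition front satisfies
\begin{equation}\label{hamel}
d(\Gamma_t,\Gamma_s)=|c_f|\,|t-s|+o(|t-s|)\quad\hbox{as }|t-s|\to+\infty.
\end{equation}
Counterparts were obtained for ignition reactions by Bu, Guo and Wang \cite{bgw}, for exterior and branched domains by Guo, Hamel and Sheng \cite{ghs}, and for periodic media by Guo \cite{g}. For unbalanced bistable reactions, much is also known about the structure of the fronts: monotonicity in time \cite{gh}, Lipschitz level sets \cite{w}, and a classification of fronts with finitely many facets \cite{gw}. These structure results rely on one state invading the other. In the balanced case the fronts need not be monotone, their interfaces may have many interacting components, and we know of no improvement of \eqref{hamel}.

\section{Main results}

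The first two results settle the hypotheses under which \eqref{hamel} holds. The third gives the optimal remainder in the balanced case.

\subsection{Transition fronts and planar fronts}

In \cite[Section 3.2]{h}, the existence of a planar front is deduced from that of a transition front whose interfaces are hyperplanes, for a dense set of reactions satisfying \eqref{lin}. None of these restrictions is needed.

\begin{theo}\label{th1}
For any $f$ and any $N\ge1$, the following are equivalent:
\begin{itemize}
\item[(a)] equation \eqref{eq} has a transition front;
\item[(b)] some entire solution satisfies $\inf u(0,\cdot)=0$ and $\sup u(0,\cdot)=1$;
\item[(c)] there is a planar front.
\end{itemize}
If they hold, there is a planar front $(c,\phi)$ such that $|\nabla(\phi^{-1}\circ v)|\le1$ for all entire solutions $0<v<1$.
\end{theo}

The gradient bound extends to nonzero speeds the estimate of Modica \cite{mo}, whose parabolic form was studied by Banerjee and Garofalo \cite{bg}. For $N=1$, the fact that a minimal terrace is steeper than all entire solutions is known from zero-number arguments \cite{gm}, which are not available in higher dimensions.

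\subsection{Existence and uniqueness of the global mean speed}

\begin{theo}\label{th2}
Suppose that \eqref{eq} has a transition front. If \eqref{lyap} holds, then all planar fronts have the same speed $c_f$, and every transition front has global mean speed $|c_f|$. If \eqref{lyap} fails, then the speeds of the planar fronts contain a nontrivial interval.
\end{theo}

Thus \eqref{lyap} is necessary and sufficient for all transition fronts to share one global mean speed.

\subsection{Sharp estimates of the distance between the interfaces}

Under \eqref{lin} we put $\lambda_0=\sqrt{-f'(0)}$, $\lambda_1=\sqrt{-f'(1)}$, $\lambda=\min(\lambda_0,\lambda_1)$ and
$$K_1=\frac13\,\Big|\frac1{\lambda_0}-\frac1{\lambda_1}\Big|,\qquad\qquad K_N=\frac1{2\lambda}\quad\hbox{for }N\ge2.$$

\begin{theo}\label{th3}
Let $N\ge1$, and let $f\in C^2([0,1])$ be balanced and satisfy \eqref{lin}. For every transition front of \eqref{eq} there is a constant $C$ such that
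\begin{equation}\label{log}
d(\Gamma_t,\Gamma_s)\le K_N\log(1+|t-s|)+C\quad\hbox{for all }t,s\in\R.
\end{equation}
If \eqref{eq} has any transition front, that is, if $\int_0^sf<0$ for all $s\in(0,1)$, then it has one for which
\begin{equation}\label{sharp}
\limsup_{|t-s|\to+\infty}\frac{d(\Gamma_t,\Gamma_s)}{\log|t-s|}=K_N.
\end{equation}
If $f$ is only of class $C^1$, then \eqref{log} holds with any constant larger than $1/(2\lambda)$ in place of $K_N$.
\end{theo}

For the cubic $f(s)=s(1-s)(s-1/2)$, one finds $K_1=0$ and $K_N=1/\sqrt2$ for $N\ge2$.

At large scales balanced interfaces move by mean curvature, so comparison with shrinking balls suggests a remainder of order $|t-s|^{1/2}$. The theorem shows that curvature does not contribute, and that the remainder is governed by the exponentially weak attraction between layers. The reason is geometric. A connected set that separates two very thick regions cannot be moved far away from itself by the mean curvature flow (Lemma~\ref{frankel}). This is in the spirit of Frankel's theorem \cite{fr} on the intersection of minimal hypersurfaces.

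\begin{rem}
For $N=1$ the front in \eqref{sharp} has three layers. Its trivial extension shows that, when $f'(0)\ne f'(1)$, logarithmic growth occurs in every dimension with $\Gamma_t$ made of at most three hyperplanes. For $N\ge2$ the front in \eqref{sharp} has infinitely many parallel layers, and $\Gamma_t$ lies in one graph over a disconnected open set, as Definition~\ref{def} allows. We do not determine the best constant among interfaces with a bounded number of components when $N\ge2$, nor the remainder when \eqref{lin} fails.
\end{rem}

To complete the picture we include the unbalanced case. It is simpler, and it follows from Theorem~\ref{th2} and the sliding method used in \cite{bh,gh}.

\begin{pro}\label{pro4}
If \eqref{lin} holds and $\int_0^1f\ne0$, then $d(\Gamma_t,\Gamma_s)-|c_f||t-s|$ is bounded in $\R^2$ for every transition front.
\end{pro}

\noindent{\bf Notation.} When \eqref{lin} holds, we extend $f$ to $\R$ with the same regularity and bounded derivatives. We do so, and fix $\alpha\in(0,1/4)$ and $\gamma>0$, in such a way that
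\begin{equation}\label{alpha}
f'\le-\gamma\ \hbox{ in }(-\infty,2\alpha]\cup[1-2\alpha,+\infty).
\end{equation}
We set $\Lambda=\sup|f'|$ and $W(s)=-\int_0^sf$. By \emph{exchanging the states} we mean replacing $u$ by $1-u$ and $f(s)$ by $-f(1-s)$, which changes the sign of the planar speeds.

\medskip
\noindent{\bf Outline of the paper.} Theorem~\ref{th1} is proved in Section~\ref{sec3}, and Theorem~\ref{th2} and Proposition~\ref{pro4} in Section~\ref{sec4}. Section~\ref{sec5} gives the upper bound with the constant $1/(2\lambda)$. Section~\ref{sec6} treats the case $N=1$ and constructs the fronts satisfying \eqref{sharp}.

\section{Existence of planar fronts}\label{sec3}

Every positive solution of \eqref{P} on $[0,1]$ bounds the gradient of all entire solutions. We obtain a planar front by lowering these bounds as far as possible and then varying $c$. The proof of the bound follows the scheme of \cite{cgs,mo}.

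\begin{lem}\label{grad}
If $c\in\R$ and $P$ is a positive solution of \eqref{P} on $[0,1]$, then $|\nabla v|\le P(v)$ for every entire solution $v$.
\end{lem}

\begin{proof}
For $p\ge p_0:=P(1/2)$, let $P_p$ solve \eqref{P} with $P_p(1/2)=p$. Then $P_p\ge P$ and $|P_p'|\le|c|+\max|f|/\min P$. So $P_p\in C^2([0,1])$, and $P_p\to+\infty$ uniformly as $p\to+\infty$. Since $\nabla v$ is bounded, there is a least $p\ge p_0$ with $|\nabla v|\le P_p(v)$.

Suppose that $p>p_0$, and write $Q=P_p$. Then $\sup(|\nabla v|-Q(v))=0$. Replacing $v$ by a limit of its translates, we may assume that the supremum is attained at $(0,0)$. The bounded function $z=\int_0^vds/Q(s)$ satisfies
$$z_t-\Delta z=c-Q'(v)\,q,\qquad\hbox{where }q=1-|\nabla z|^2\ge0.$$
The right-hand side is $C^1$ in $x$. Differentiating, we get, in the sense of strong solutions,
$$q_t-\Delta q=2Q(v)Q''(v)|\nabla z|^2q+2Q'(v)\nabla z\cdot\nabla q+2|D^2z|^2.$$
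As $q(0,0)=0$, the strong maximum principle gives $|\nabla z(0,\cdot)|\equiv1$. Then $z(0,\cdot)$ is unbounded along its gradient lines, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Clearly (c) implies (a), and (a) implies (b). Let $u$ be as in (b). We call a solution $Y\ge0$ of $Y'=c\sqrt{2Y}-f$ on $[0,1]$ \emph{admissible} if $|\nabla v|^2\le2Y(v)$ for all entire solutions $v$.

\emph{Step 1: admissible solutions are positive in $(0,1)$.} Suppose that $Y(s_0)=0$ with $0<s_0<1$. Then $Y'(s_0)=0$, so $f(s_0)=0$. The maximum $m$ of $\sqrt{2Y}$ on $[s_0-h,s_0+h]\cap[0,1]$ satisfies $m^2/2\le h(|c|m+h\max|f'|)$, whence $m\le Ch$. Therefore $|\nabla u|\le C|u-s_0|$. Since $u(0,\cdot)$ takes the value $s_0$, Gronwall's lemma along lines gives $u(0,\cdot)\equiv s_0$, contrary to (b).

\emph{Step 2: for every $c$, some admissible solution vanishes at $0$ or at $1$.} Consider the numbers $p>0$ for which the solution of \eqref{P} with $P(1/2)=p$ exists and is positive on $[0,1]$. They form a nonempty open half-line. As $p$ decreases to its endpoint, $P^2/2$ decreases to a solution $Y\ge0$, which is admissible by Lemma~\ref{grad}. It vanishes somewhere because the half-line is open, and Step~1 applies.

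\emph{Step 3: choice of $c$.} For $i=0,1$, let $S_i$ be the set of $c$ for which some admissible solution vanishes at $i$. These sets cover $\R$, and they are closed by Ascoli's theorem. Since $u(0,\cdot)$ is not constant, there is $m_0>0$ such that $\int_0^1\sqrt{2Y}\ge m_0$ for all admissible $Y$. The identity
$$Y(1)-Y(0)=c\int_0^1\sqrt{2Y}-\int_0^1f$$
then shows that $S_0$ is bounded from below and $S_1$ from above. So both are nonempty, and by connectedness they share a point $c$. The two corresponding solutions are positive in $(0,1)$, hence ordered. The smaller one vanishes at both ends and defines a planar front. Its admissibility is the stated gradient bound.
\end{proof}

\section{The global mean speed}\label{sec4}

The radial barriers of \cite{h} use \eqref{lin}. We use only a one-dimensional barrier, and we pass from half-spaces to balls by compactness.

\subsection{Two auxiliary lemmas}

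We begin with a remark on \eqref{P}. Let $Q>0$ be a solution on $[s_0,s_1)$ with speed $c_1>0$. Then
\begin{equation}\label{bar}
f(s_0)\le0\ \hbox{ and }\ f'\le\kappa<c_1^2/4\hbox{ on }[s_0,s_1)\quad\Longrightarrow\quad Q(s)>\frac{c_1}2(s-s_0)\hbox{ on }[s_0,s_1).
\end{equation}
Indeed, at a first point of equality one would have $Q'\ge c_1-2\kappa/c_1>c_1/2$.

\begin{lem}\label{psi}
Assume \eqref{lyap}. Let $c$ be the speed of a planar front and let $c'>c$. There is a continuous nonincreasing function $\psi$, with $\psi=1$ on $(-\infty,0]$ and $0<\psi(+\infty)<1/2$, such that $\psi(x\cdot e-c't)$ is a supersolution of \eqref{eq} for every unit vector $e$.
\end{lem}

\begin{proof}
We first claim that there are no solutions $0<Q_1<Q_2$ of \eqref{P} on $(0,1/2)$ with speeds $c_1>c_2$ and with $Q_2(0^+)=0$. If $c_1\le0$, then $(Q_2^2-Q_1^2)'=2(c_2Q_2-c_1Q_1)<0$, which is impossible. Let $c_1>0$, and let $\kappa>0$ be small. By \eqref{lyap} we have $f'(0)\le0$, so $f'\le\kappa$ on some interval $(0,\delta)$. Applying \eqref{bar} with points $s_0\to0$ given by \eqref{lyap}, we obtain $Q_1(s)\ge c_1s/2$, and so $f/Q_1\le2\kappa/c_1$, on $(0,\delta)$. On this interval,
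$$(Q_2-Q_1)'=c_2-c_1+\frac f{Q_1}\Big(1-\frac{Q_1}{Q_2}\Big)\le c_2-c_1+\frac{2\kappa}{c_1}<0,$$
which is again impossible.

Now let $P$ correspond to the planar front, and let $Q$ solve \eqref{P} with speed $c'$ and $Q(1/2)=P(1/2)$. Since $Q'>P'$ wherever $Q=P$, we have $Q>P$ on $(1/2,1)$. Likewise $0<Q<P$ on some interval $(s_*,1/2)$, with $s_*\ge0$ and $Q(s_*^+)=0$. The claim gives $s_*>0$. After exchanging the states, it also gives $Q(1^-)>0$.

Define $\psi$ on $[0,+\infty)$ by $\psi'=-Q(\psi)$ and $\psi(0)=1$. It decreases to $s_*$. If it reaches $s_*$ at a finite point, then $\psi'=0$ and $f(s_*)=-\psi''\le0$ there, and we continue $\psi$ by the constant $s_*$. Extending $\psi$ by $1$ to the left creates a concave corner, so we obtain a supersolution.
\end{proof}

\begin{lem}\label{balls}
Assume \eqref{lyap}. Let $u$ be a transition front, $c$ the speed of a planar front, and $\eps>0$. There is $A>0$ such that, for all $t$, $x$, $T\ge0$ and $R\ge A$:
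\begin{itemize}
\item[(a)] if $u(t,\cdot)<1/2$ in $B(x,R+A)$ and $R':=R-(c+\eps)T\ge A$, then $u(t+T,\cdot)<1/2$ in $B(x,R')$;
\item[(b)] if $u(t,\cdot)>1/2$ in $B(x,R+A)$ and $R':=R+(c-\eps)T\ge A$, then $u(t+T,\cdot)>1/2$ in $B(x,R')$.
\end{itemize}
\end{lem}

\begin{proof}
By exchanging the states, it suffices to prove (a). Put $c'=c+\eps$, and suppose that (a) fails for $A=k$, with data $t_k,x_k,T_k,R_k$, for arbitrarily large $k$. Let $\tau_k\in(0,T_k]$ be the first time $\tau$ at which $u(t_k+\tau,\cdot)$ equals $1/2$ at some point $y_k$ of $\overline B(x_k,R_k-c'\tau)$. Along a subsequence, $u(t_k+\tau_k+\cdot,y_k+\cdot)$ converges to an entire solution $v$ with $v(0,0)=1/2$. Then $0<v<1$, and $\sup v(\tau,\cdot)=1$ for all $\tau$ by (T).

If $\tau_k$ had a finite limit point $\tau_\infty$, we would get $v(-\tau_\infty,\cdot)\le1/2$ in $\R^N$. So $\tau_k\to+\infty$. Write $x_k-y_k=|x_k-y_k|e_k$, where we may assume that the unit vectors $e_k$ tend to $e$. The radii $R_k-c'\tau_k$ tend to $+\infty$, hence
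$$v(\tau,y)\le1/2\quad\hbox{for }\tau\le0\hbox{ and }y\cdot e>c'\tau.$$
Let $\psi$ be given by Lemma~\ref{psi} for a speed $c''\in(c,c')$. By (T), there is $\rho$ such that $v(\tau,y)\le\psi(+\infty)$ for $\tau\le0$ and $y\cdot e>c'\tau+\rho$. So $v(\tau,y)\le\psi(y\cdot e-c'\tau-\rho)$ for all $\tau\le0$ and all $y$. Comparison from time $\tau$ gives
$$1/2=v(0,0)\le\psi\big((c'-c'')|\tau|-\rho\big).$$
This is false for $\tau$ very negative.
\end{proof}

\subsection{Proof of Theorem~\ref{th2}}

By Theorem~\ref{th1} there is a planar front $(c,\phi)$. Let $P$ and $Y$ be the associated solutions of \eqref{P}.

\emph{Step 1: the case where \eqref{lyap} holds.} Any planar profile lies below a translate of the function $\psi$ of Lemma~\ref{psi}, so its speed is at most $c'$ for every $c'>c$. Hence the planar speed is unique. Exchanging the states if necessary, we assume that $c\ge0$.

Let $u$ be a transition front, $\eps>0$ and $T=s-t>0$. Take $A$ from Lemma~\ref{balls}, and take $\rho$ from (T) for the level $1/4$ and the radius $2A$. Suppose first that $\eps<c$, and let $x\in\Gamma_t$. By (T) and Lemma~\ref{balls}(b), $u(s,\cdot)>1/2$ in $B(x,(c-\eps)T-\rho)$. Every point of $\Gamma_s$ is within distance $\rho$ of a point where $u(s,\cdot)<1/2$. Thus
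$$d(\Gamma_t,\Gamma_s)\ge(c-\eps)T-2\rho,$$
and this is trivially true if $\eps\ge c$.

Next, let $z\in\Gamma_s$ and suppose that $d(z,\Gamma_t)>(c+\eps)T+2A+\rho+M_{1/4}$. Then $u(t,\cdot)-1/2$ has a strict constant sign in $B(z,R+A)$, where $R=(c+\eps)T+A+\rho$. By either part of Lemma~\ref{balls}, $u(s,\cdot)-1/2$ has a constant sign in $B(z,\rho)$, contrary to (T). So $d(\Gamma_t,\Gamma_s)\le(c+\eps)T+2A+\rho+M_{1/4}$, and $u$ has global mean speed $c$.

\emph{Step 2: the case where \eqref{lyap} fails.} We may assume that $f>0$ on some interval $(0,\delta]$. Then $c>0$, because $Y(\delta)=c\int_0^\delta P-\int_0^\delta f>0$. Hence $\int_s^1f\ge Y(s)>0$ for $0<s<1$, and $f'(1)\le0$. By \eqref{bar} and $P(1)=0$, there is no $s_0<1$ close to $1$ with $f(s_0)\le0$. After decreasing $\delta$, we thus have $f>0$ on $[1-\delta,1)$ too.

For $c'>c$, let $\widetilde Y$ be a solution on $[0,1]$ of $\widetilde Y'=c'(2\widetilde Y^+)^{1/2}-f$ with $\widetilde Y(1)=0$. The square root is nondecreasing, so integration from $1$ gives
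$$0\le Y-\widetilde Y\le(c'-c)\int_0^1P.$$
If $c'$ is close to $c$, then $\widetilde Y>0$ on $[\delta,1-\delta]$. In the rest of $(0,1)$ we have $\widetilde Y'<0$ wherever $\widetilde Y\le0$. So a zero in $[1-\delta,1)$ would force $\widetilde Y(1)<0$, and a zero in $(0,\delta)$ would force $\widetilde Y(\delta)<0$. Thus $0<\widetilde Y\le Y$ in $(0,1)$, and $\widetilde Y$ defines a planar front with speed $c'$.\qed

\subsection{Proof of Proposition~\ref{pro4}}

We may assume that $c=c_f>0$. Let $T=s-t>0$, and take $\rho$ from (T) for the level $1/4$.

\emph{Step 1: the lower bound.} Fix $p\in\R^N$ with $|p|<c$, and put $v(t,x)=u(t,x+tp)$. For each $\eps\in(0,1/2)$ there is $\tau_\eps$ such that
\begin{equation}\label{inv}
v(t,x)\ge\eps\quad\Longrightarrow\quad v(t+\tau,x)\ge1-\eps\ \hbox{ for all }\tau\ge\tau_\eps.
\end{equation}
Indeed, fix $c'\in(|p|,c)$. By (T), a point where $u\ge\eps$ is at bounded distance from a large ball where $u>1/2$. This ball expands at speed $c'$ by Lemma~\ref{balls}(b), and $u\ge1-\eps$ deep inside it by (T).

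Let $w_\tau=v(\cdot+\tau,\cdot)-v$ and $E_\tau=\{v\ge\alpha,\ v(\cdot+\tau,\cdot)\le1-\alpha\}$. If $w_\tau\ge0$ on $E_\tau$, then $w_\tau\ge0$ everywhere. Indeed, by \eqref{alpha}, the negative part of $w_\tau$ is then a bounded subsolution for $\partial_t-\Delta-p\cdot\nabla+\gamma$ in $\R\times\R^N$, so it vanishes. By \eqref{inv}, $E_\tau$ is empty for large $\tau$.

Let $\tau_*\ge0$ be the least number such that $w_\tau\ge0$ for all $\tau\ge\tau_*$. If $\tau_*>0$, there are $\tau_k\to\tau_*$ and points of $E_{\tau_k}$ where $w_{\tau_k}<0$. Translating these points to the origin, we get a limit $v_\infty$ with $v_\infty(\cdot+\tau_*,\cdot)\ge v_\infty$ and $v_\infty(\tau_*,0)=v_\infty(0,0)\in[\alpha,1-\alpha]$. By the strong maximum principle $v_\infty$ is periodic in time, which contradicts \eqref{inv} with $\eps=\alpha/2$. So $\tau_*=0$. Since $p$ is arbitrary,
$$u(t+T,x+y)\ge u(t,x)\quad\hbox{for }|y|\le cT.$$
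With (T), this gives $d(\Gamma_t,\Gamma_s)\ge cT-2\rho$.

\emph{Step 2: the upper bound.} We have $u_t\ge0$. Moreover $u_t\ge\kappa>0$ where $\alpha\le u\le1-\alpha$. Otherwise the strong maximum principle would give a stationary limit of translates with values in $(0,1)$, contrary to \eqref{inv}. Let $\omega=\alpha(\gamma+\Lambda)/(\gamma\kappa)$. As in \cite{fm}, it follows from \eqref{alpha} that
$$(\tau,x)\mapsto u\big(s+\tau+\omega(1-e^{-\gamma\tau}),x\big)+\alpha e^{-\gamma\tau}$$
is a supersolution for $\tau\ge0$.

Let $D=d(\Gamma_t,\Gamma_s)-2M_\alpha$, which we may assume positive. If $u(t,x)>\alpha$ and $u(s,x')<1-\alpha$, then both $u(t,\cdot)$ and $u(s,\cdot)$ take a value in $(\alpha,1-\alpha)$ on the segment $[x,x']$, because $u_t\ge0$. Hence $|x-x'|\ge D$. It follows that $u(t,x)\le u(s,x+y)+\alpha$ for $|y|<D$. With $T'=T+\omega$, comparison gives
$$u(\tau,x)\le u(\tau+T',x+y)+\alpha e^{-\gamma(\tau-t)}\quad\hbox{for }\tau\ge t\hbox{ and }|y|<D.$$
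We iterate this inequality from a time $\tau$ so large that the errors add up to less than $1/4$. If $u(\tau,x)\ge3/4$, we obtain $u(\tau+kT',\cdot)>1/2$ in $B(x,kD)$. So $d(\Gamma_\tau,\Gamma_{\tau+kT'})\ge kD-2\rho$ for all $k\ge1$, and Theorem~\ref{th2} yields $D\le c(T+\omega)$.\qed

\section{The logarithmic upper bound}\label{sec5}

In this section $f$ is balanced, satisfies \eqref{lin}, and admits a transition front. By Theorem~\ref{th1}, $W>0$ in $(0,1)$. We take $N\ge2$, since a front in $\R$ can be regarded as a front in $\R^2$.

If $\Gamma_s$ is far from $\Gamma_t$, then a connected part $\Sigma$ of $\Gamma_s$ lies, at time $t$, in the middle of a thick wall occupied by a single state. We show that this wall persists around the mean curvature flow of $\Sigma$ for an exponentially long time. We also show that $\Sigma$ can be chosen so that its flow still comes close to $\Sigma$ at time $s$. Both states are present near $\Sigma$ at that time, and this limits the thickness of the wall.

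\subsection{A property of the level set flow}

We use the following standard facts on the equation
$$h_\tau=\Delta h-\frac{D^2h(\nabla h,\nabla h)}{|\nabla h|^2},\qquad\tau>0,\ x\in\R^N,$$
see \cite{cgg,es} and, for data that are not constant at infinity, \cite{gi,ggis}. Each bounded uniformly continuous datum has a unique bounded uniformly continuous viscosity solution. The solution map preserves order, and it commutes with translations and with composition by continuous functions $\Theta:\R\to\R$. The functions $\Theta(|x|^2+2(N-1)\tau)$ are solutions. A bounded increasing limit of solutions is a viscosity supersolution.

For an open set $V$, let $h_V$ be the solution with datum $\min(1,d(\cdot,\R^N\setminus V))$, and let $\Phi_\tau(V)=\{h_V(\tau,\cdot)>0\}$. Then $\Phi_\tau$ preserves inclusions, commutes with translations, and decreases the squared radius of a ball by $2(N-1)\tau$. If $V$ and $V'$ are disjoint, then $\Phi_\tau(V\cup V')$ is the disjoint union of $\Phi_\tau(V)$ and $\Phi_\tau(V')$. Indeed, $h_V$, $h_{V'}$ and $h_{V\cup V'}$ are the positive part, the negative part and the modulus of a single solution.

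For a closed set $\Sigma$, put $\Sigma_\tau=\R^N\setminus\Phi_\tau(\R^N\setminus\Sigma)$. The track $\{(\tau,y);\ \tau\ge0,\ y\in\Sigma_\tau\}$ is closed. The indicator function of its complement is the increasing limit of $\min(kh_{\R^N\setminus\Sigma},1)$, so it is a supersolution. Consequently, if the restriction of a $C^{1,2}$ function $\chi$ to the track has a local maximum at a point with $\tau>0$, then at this point
\begin{equation}\label{visc}
\chi_\tau\ge\Delta\chi-D^2\chi(e,e)\quad\hbox{for some }|e|\le1,\hbox{ with }e=\nabla\chi/|\nabla\chi|\hbox{ if }\nabla\chi\ne0.
\end{equation}

\begin{lem}\label{frankel}
Let $\Omega^\pm$ and $\Gamma$ be as in Definition~\ref{def}(i), and let $T>0$. Then $\Gamma$ contains a closed connected set $\Sigma$ such that $d(\Sigma,\Sigma_T)<1$.
\end{lem}

\begin{proof}
Fix an integer $J\ge1$ with $J^2>2(N-1)(J+1)T$, and points $q^\pm\in\Omega^\pm$ with $d(q^\pm,\Gamma)\ge J$. Let $O$ be the component of $\Omega^+$ containing $q^+$, and let $V$ be the component of $\R^N\setminus\overline O$ containing $q^-$. The closed sets $\overline V$ and $\R^N\setminus V$ are connected and cover $\R^N$. Since $\R^N$ is unicoherent, their intersection $\Sigma=\partial V\subset\Gamma$ is connected, see \cite[\S46 and \S57]{k}. The complement of $\Sigma$ is the disjoint union of $V$ and $V'=\R^N\setminus\overline V\ni q^+$. Each of these open sets contains a point at distance exactly $J$ from $\Sigma$.

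Let $B=B(0,1)$, and suppose that $\Sigma+B$ does not meet $\Sigma_T$. Being connected, it lies in $\Phi_T(V)$ or in $\Phi_T(V')$. The two cases are treated in the same way, so assume that it lies in $\Phi_T(V')$. Take $q\in V$ with $d(q,\Sigma)=J$. Let $V_0=V$, and let $V_{k+1}$ be the component of $\Phi_T(V_k)$ containing $q$. The sets $V_0,\dots,V_{J+1}$ are well defined, because $V_k$ contains the ball with center $q$ and squared radius $J^2-2(N-1)kT$.

The connected set $V_1+B$ contains $q$ and does not meet $\Sigma$, so it lies in $V_0$. If $V_{k+1}+B\subset V_k$, then $\Phi_T(V_{k+1})+B\subset\Phi_T(V_k)$, and connectedness gives $V_{k+2}+B\subset V_{k+1}$. Hence $B(q,J+1)\subset V$, which contradicts $d(q,\Sigma)=J$.
\end{proof}

\subsection{Persistence of a wall}

Supersolutions that depend on the distance to a level set flow were introduced by Evans, Soner and Souganidis \cite{ess}. We use one with a flat bottom, corrected as in \cite{fm}. The point is that a bottom of height $\mu$ costs a speed of order $\mu^2$ only.

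\begin{lem}\label{wall}
There are $\omega>0$ and a function $\ell(T)$, defined for $T>0$, with the following property. Let $\Sigma$ be closed and let $R>1+\omega$. If an entire solution $u$ satisfies $u(0,x)\le\alpha$ whenever $d(x,\Sigma)\le R+\ell(T)$, then
$$u(T,x)<1/2\quad\hbox{whenever }d(x,\Sigma_T)\le R-1-\omega.$$
Moreover $\ell(T)\le K\log(1+T)+C_K$ for every $K>1/(2\lambda_0)$, and also for $K=1/(2\lambda_0)$ if $f\in C^2$.
\end{lem}

\begin{proof}
\emph{Step 1: the profile.} Fix a smooth nonincreasing function $\vartheta$, equal to $1$ on $[0,1/3]$ and to $0$ on $[2/3,1]$. Let $\mu=\mu_0(1+T)^{-1/2}$, where $\mu_0\in(0,\alpha/2)$ is small and depends only on $f$. The function $Y=W-W(\mu)\vartheta$ is positive in $(\mu,1)$. Define $\psi(r)=\mu$ for $r\le0$, and
$$\int_\mu^{\psi(r)}\frac{ds}{\sqrt{2Y(s)}}=r\quad\hbox{for }r>0.$$
Then $\psi$ is $C^1$, it is $C^2$ on each side of $0$, and $\psi(+\infty)=1$. At $0$ we let $\psi''$ denote the right derivative, which is $-f(\mu)>0$. For $r\ge0$ we have $\psi''+f(\psi)=-W(\mu)\vartheta'(\psi)$. So there are $C,\kappa>0$, independent of $T$, such that, with $c=CW(\mu)$,
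$$\psi''+f(\psi)\le c\psi'\ \hbox{ in }\R,\qquad\psi'\ge\kappa\ \hbox{ where }\alpha\le\psi\le1-\alpha.$$
Since $W(\mu)=O(\mu^2)$, we can choose $\mu_0$ so that $c\,(1+T)\le1$.

Define $\ell(T)$ by $\psi(\ell(T))=1-\alpha$. For $\mu<s\le\alpha$ we have $2Y(s)\ge\lambda_0^2(1-\delta(s))(s^2-\mu^2)$, where $\delta(s)\to0$ as $s\to0$, and $\delta(s)=O(s)$ if $f\in C^2$. Since
$$\int_\mu^1\frac{ds}{\sqrt{s^2-\mu^2}}\le\log\frac2\mu\qquad\hbox{and}\qquad\int_\mu^1\frac{s\,ds}{\sqrt{s^2-\mu^2}}\le1,$$
the bounds on $\ell(T)$ follow.

Let $\omega=\alpha(\gamma+\Lambda)/(\gamma\kappa)$. For $0\le\tau\le T+1$, set
$$G(\tau,r)=\psi\big(r-R+c\tau+\omega(1-e^{-\gamma\tau})\big)+\alpha e^{-\gamma\tau}.$$
This function is independent of $r$ for $r\le R-1-\omega$, and it exceeds $1$ for large $r$. Also
\begin{equation}\label{G}
G_\tau-G_{rr}-f(G)\ge\gamma e^{-\gamma\tau}(\omega\psi'-\alpha)+f(\psi)-f(\psi+\alpha e^{-\gamma\tau})\ge0.
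\end{equation}
The last inequality follows from \eqref{alpha} if $\psi\notin[\alpha,1-\alpha]$, and from the choice of $\omega$ otherwise.

\emph{Step 2: comparison.} Since $\mu+\alpha<1/2$, it suffices to show that $u(\tau,x)\le G(\tau,|x-y|)$ for $0\le\tau<T+1$, $x\in\R^N$ and $y\in\Sigma_\tau$. This holds at $\tau=0$. Suppose that it fails later. Then there is $m>0$ such that, for all small $\eta>0$, the function
$$H(\tau,x,y)=e^{-(\Lambda+1)\tau}\big(u(\tau,x)-G(\tau,|x-y|)\big)-\eta\sqrt{1+|x|^2}-\frac\eta{T+1-\tau}$$
has a maximum larger than $m$ on this set. It is attained at some $(\tau_0,x_0,y_0)$ with $\tau_0>0$. We apply \eqref{visc} at $(\tau_0,y_0)$ to $\chi(\tau,y)=H(\tau,y+x_0-y_0,y)$. We claim that
$$D^2\chi(e,e)\le e^{-(\Lambda+1)\tau_0}\,G_{rr}(\tau_0,|x_0-y_0|).$$
To see this, use the maximality of $H(\tau_0,\cdot,y_0)$ at $x_0$. If $G_r>0$, the first order condition gives $e=(x_0-y_0)/|x_0-y_0|$, and the claim is the second order condition in that direction. If $G_r=0$, then $G_{rr}\ge0$, and $G(\tau_0,|x-y_0|)$ exceeds its value at $x_0$ by at most $(G_{rr}+o(1))|x-x_0|^2/2$. The claim then holds for all $|e|\le1$.

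Now \eqref{eq}, \eqref{visc} and \eqref{G} give
$$-N\eta\le e^{-(\Lambda+1)\tau_0}\big(f(u)-f(G)-(\Lambda+1)(u-G)\big)\le-m,$$
which is false for small $\eta$.
\end{proof}

\subsection{Proof of the upper bound with the constant $1/(2\lambda)$}

Let $T=s-t>0$. Take $\omega$ and $\ell(T)$ large enough for Lemma~\ref{wall} to hold both as stated and with the states exchanged. The bounds on $\ell$ then hold with $\lambda$ in place of $\lambda_0$. Take $\rho$ from (T) for the level $1/4$, and put $R=\rho+2+\omega$. Suppose that
$$d(\Gamma_t,\Gamma_s)>R+\ell(T)+M_\alpha.$$
Let $\Sigma\subset\Gamma_s$ be given by Lemma~\ref{frankel}. The set $\{d(\cdot,\Sigma)\le R+\ell(T)\}$ is connected and is at distance more than $M_\alpha$ from $\Gamma_t$. So it lies in one of the sets $\Omega_t^\pm$. Exchanging the states if necessary, we have $u(t,\cdot)\le\alpha$ on it. By Lemma~\ref{wall}, $u(s,\cdot)<1/2$ within distance $\rho+1$ of $\Sigma_T$. Since $d(\Sigma,\Sigma_T)<1$, this region contains a ball of radius $\rho$ centered on $\Gamma_s$, contrary to (T).

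Hence $d(\Gamma_t,\Gamma_s)\le\ell(T)+R+M_\alpha$. This proves \eqref{log} for $N\ge2$, as well as the last assertion of Theorem~\ref{th3}.\qed

\section{Multi-layer fronts and the optimal constants}\label{sec6}

Here $f\in C^2$ is balanced and satisfies \eqref{lin}, $W>0$ in $(0,1)$, and $\phi$ is the planar profile. We work with the equation $u_t=u_{xx}+f(u)$ on the line. The slow motion of distant layers is classical \cite{cp,er,ei,fh}, and ancient solutions with several layers were constructed for the cubic reaction by del Pino and Gkikas \cite{pg}. We need such solutions for general $f$, with prescribed layer positions and with uniqueness, so we give the proofs.

We write $\|\cdot\|$ for the supremum norm and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, and we set $\sigma=\int_\R\phi'^2$. Two known facts will be used.
\begin{itemize}
\item[(A)] The steady state $\phi$ is stable for $\|\cdot\|$. A solution with values in $[0,1]$ and with limits $1$ at $-\infty$ and $0$ at $+\infty$ converges uniformly to a translate of $\phi$ as $t\to+\infty$, see \cite{fm}.
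\item[(B)] The semigroup generated by $\partial_{xx}+f'(\phi)$ converges as $t\to+\infty$, in the operator norm of $L^\infty(\R)$, to the projection $\sigma^{-1}\langle\cdot,\phi'\rangle\phi'$, see \cite[Section 5.4]{he} and \cite{sa}.
\end{itemize}

\subsection{Dynamics of the layers}

The relation $\phi'=-\sqrt{2W(\phi)}$ gives constants $A_0,A_1>0$ such that
$$\phi(x)=A_0e^{-\lambda_0x}+O(e^{-2\lambda_0x}),\qquad1-\phi(-x)=A_1e^{-\lambda_1x}+O(e^{-2\lambda_1x})\qquad\hbox{as }x\to+\infty,$$
with the corresponding expansions of $\phi'$. Fix an odd integer $n=2m+1$. In this subsection, constants depend only on $f$ and $n$. For $\xi=(\xi_1<\dots<\xi_n)$, set
$$\phi_j(x)=\phi\big((-1)^{j-1}(x-\xi_j)\big),\qquad U_\xi=\sum_{j=1}^n\phi_j-m,\qquad Z_j=\partial_{\xi_j}U_\xi=-\phi_j'.$$
Let $\cL_\xi=\partial_{xx}+f'(U_\xi)$, and let $\Pi_\xi$ be the $L^2$-orthogonal projection onto the span of the $Z_j$, which also acts on $L^\infty$.

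In the gap $(\xi_j,\xi_{j+1})$, the function $U_\xi$ is close to $0$ if $j$ is odd and to $1$ if $j$ is even. Accordingly, let $(\nu_j,B_j)$ be $(\lambda_0,A_0)$ for odd $j$ and $(\lambda_1,A_1)$ for even $j$. Put $F_0=F_n=0$ and
$$F_j=\frac{2\nu_j^2B_j^2}\sigma\,e^{-\nu_j(\xi_{j+1}-\xi_j)}\quad(0<j<n),\qquad F=F(\xi)=\max_{0<j<n}\frac{F_j}{h_j},\qquad h_j=\frac{j(n-j)}2,$$
with $F=0$ if $n=1$.

\begin{lem}\label{res}
Let $E=U_\xi''+f(U_\xi)$. As $F\to0$,
$$\|E\|=O(F),\qquad\langle E,Z_j\rangle=\sigma(F_j-F_{j-1})+O(F^{3/2}),$$
$$\langle Z_i,Z_j\rangle=\sigma\delta_{ij}+O(F^{1/2}),\qquad\|\cL_\xi Z_j\|_{L^1}=O(F^{1/2}).$$
\end{lem}

\begin{proof}
We have $E=f(U_\xi)-\sum f(\phi_i)$. On $[\xi_j,\xi_{j+1}]$, each $\phi_i$ with $i\ne j,j+1$ differs from $0$ or $1$ by $O(F)$ in $C^1$. If $j$ is odd, then $U_\xi=\phi_j+\phi_{j+1}+O(F)$ there, and
$$|f(\phi_j+\phi_{j+1})-f(\phi_j)-f(\phi_{j+1})|\le C\phi_j\phi_{j+1}\le CF.$$
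Even $j$ are handled by exchanging the states. Outside $[\xi_1,\xi_n]$, all the $\phi_i$ but the nearest are within $O(F)$ of $0$ or $1$. So $\|E\|=O(F)$.

Let $y_j=(\xi_j+\xi_{j+1})/2$, $y_0=-\infty$ and $y_n=+\infty$. Outside $(y_{j-1},y_j)$ the $L^1$ norm of $Z_j$ is $O(F^{1/2})$, and inside this interval $U_\xi-\phi_j=O(F^{1/2})$. Since $\cL_\xi Z_j=(f'(U_\xi)-f'(\phi_j))Z_j$, the last two estimates follow. We also get
$$\langle E,Z_j\rangle=-\int_{y_{j-1}}^{y_j}E\,U_\xi'+O(F^{3/2})=\Big[W(U_\xi)-\tfrac12U_\xi'^2\Big]_{y_{j-1}}^{y_j}+O(F^{3/2}).$$
At $y_j$, for $0<j<n$, the distance from $U_\xi$ to $\{0,1\}$ is $2B_je^{-\nu_j(\xi_{j+1}-\xi_j)/2}+O(F)$, and $U_\xi'=O(F)$. So the expression in brackets equals $\sigma F_j+O(F^{3/2})$ there.
\end{proof}

Let $C_0\ge1$ bound $\|I-\Pi_\xi\|$ for small $F$, and put $\kappa=1/(16C_0)$. There is $\tau>0$ such that
\begin{equation}\label{semi}
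\|e^{\tau\cL_\xi}-\Pi_\xi\|\le\kappa\quad\hbox{whenever $F(\xi)$ is small enough.}
\end{equation}
Indeed, choose $\tau$ so that the error in (B), $e^{\tau f'(0)}$ and $e^{\tau f'(1)}$ are all less than $\kappa/2$. If \eqref{semi} failed, then after translations we would have $F(\xi^k)\to0$, $\|v_k\|\le1$ and $|(e^{\tau\cL_{\xi^k}}-\Pi_{\xi^k})v_k|(0)>\kappa$. Along a subsequence, $v_k$ converges weakly-$*$, and $U_{\xi^k}$ converges locally uniformly to $0$, $1$ or $\phi(\pm\cdot+y)$. Passing to the limit contradicts the choice of $\tau$.

Let $\eps=\eps_n>0$ be small. We say that a solution is \emph{$n$-layered} on a time interval if, on this interval,
$$u(t,\cdot)=U_{\xi(t)}+w(t),\qquad\Pi_{\xi(t)}w(t)=0,\qquad F(t):=F(\xi(t))<\eps,\qquad\|w(t)\|<\sqrt\eps.$$
By the implicit function theorem, any $v$ close to some $U_\zeta$ with small $F(\zeta)$ has a unique decomposition $v=U_\xi+w$ with $\Pi_\xi w=0$ and $F(\xi)$, $\|w\|$ small. It depends on $v$ in a $C^1$ way, and $|\xi-\zeta|+\|w\|\le C\|v-U_\zeta\|$.

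\begin{lem}\label{dyn}
There is $C_1$ such that, if $\eps$ is small enough, the following holds on any interval where a solution is $n$-layered.
\begin{itemize}
\item[(a)] One has $|\xi'|\le C(F+\sqrt\eps\|w\|)\le C\eps$ and, for $t_0\le t$,
$$F(t)\ge2^{-(t-t_0)/\tau}F(t_0),\qquad\|w(t)\|\le C_1\big(F(t)+2^{-(t-t_0)/\tau}\|w(t_0)\|\big).$$
\item[(b)] If $n\ge3$ and $\|w\|\le2C_1F$ on $[t,s]$, then, for $0<j<n$,
$$\frac1{F(t)}\ge\frac1{F(s)}+\frac\lambda2(s-t),\qquad\frac1{F_j(t)}\le C\Big(\frac1{F_j(s)}+s-t\Big),\qquad\Big|\sum_{i=1}^n\big(\xi_i(t)-\xi_i(s)\big)\Big|\le C.$$
\end{itemize}
\end{lem}

\begin{proof}
The equation reads $w_t+\sum\xi_i'Z_i=\cL_\xi w+E+O(w^2)$. We pair it with $Z_j$, and we use Lemma~\ref{res} and $\langle w_t,Z_j\rangle=-\xi_j'\langle w,\partial_{\xi_j}Z_j\rangle$. This gives
\begin{equation}\label{toda}
\xi_j'=F_j-F_{j-1}+O\big(F^{3/2}+F^{1/2}\|w\|+\|w\|^2\big).
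\end{equation}
The bound on $\xi'$ follows, and so does $|F'|\le C\eps F$, which gives the lower bound on $F$. On $[t_1,t_1+\tau]$ we now have $w_t=\cL_{\xi(t_1)}w+O(F(t_1)+\sqrt\eps\|w\|)$. By Duhamel's formula and \eqref{semi}, $\|w\|\le C(\|w(t_1)\|+F(t_1))$ on this interval, and
$$\|w(t_1+\tau)\|\le\tfrac14\|w(t_1)\|+CF(t_1).$$
Iteration completes the proof of (a).

In case (b), the error in \eqref{toda} is $O(F^{3/2})$, so
$$F_j'=\nu_jF_j\big(2F_j-F_{j-1}-F_{j+1}+O(F^{3/2})\big).$$
If $F_j=h_jF$, then $2F_j-F_{j-1}-F_{j+1}\ge(2h_j-h_{j-1}-h_{j+1})F=F$. Hence $F'\ge\lambda F^2/2$ almost everywhere. This gives the first inequality, and also $\int_t^sF^{3/2}\le C$. The second inequality follows from $(1/F_j)'\ge-2\nu_j-CF^{3/2}/F_j$ and Gronwall's lemma. The third follows by summing \eqref{toda} over $j$.
\end{proof}

We take $\eps$ so small that $2C_1\eps<\sqrt\eps<\alpha/2$. By (a), a solution with $F(t_0)<\eps$ and $\|w(t_0)\|\le\eps$ stays $n$-layered until $F$ reaches $\eps$. Again by (a), the condition $\|w\|\le2C_1F$ holds if the time interval is unbounded from below, or if $w$ vanishes at the initial time.

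\begin{lem}\label{anc}
Let $n\ge3$ and let $\eps$ be small enough. For every $\zeta$ with $F(\zeta)<\eps$, there is a unique entire solution $u_\zeta$ that is $n$-layered on $(-\infty,0]$ with $\xi(0)=\zeta$. Moreover, let $u_k$ be $n$-layered on $[-T_k,0]$ with $\|w\|\le2C_1F$, where $T_k\to+\infty$. If the positions of $u_k$ at time $0$ tend to $\zeta$, then $u_k\to u_\zeta$ uniformly in $x$ and locally uniformly in $t$.
\end{lem}

\begin{proof}
\emph{Uniqueness.} Let $u$ and $\tilde u$ be two such solutions. Then $w,\tilde w,\xi',\tilde\xi'$ are $O(\eps)$. Denote by $v_k$, $\Pi_k$ and $\delta_k$ the values of $u-\tilde u$, $\Pi_\xi$ and $|\xi-\tilde\xi|$ at time $-k\tau$. We show by induction that
$$\delta_k\le\sqrt\eps\qquad\hbox{and}\qquad\|\Pi_kv_k\|\le\tfrac12\|v_k\|.$$
This is true for $k=0$. If it is true for $k$, then $u$ and $\tilde u$ are within $C\sqrt\eps$ of $U_{\xi(-k\tau)}$ on $[-(k+1)\tau,-k\tau]$. By \eqref{semi}, $v_k=\Pi_kv_{k+1}+r$ with $\|r\|\le2\kappa\|v_{k+1}\|$. Therefore
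\begin{equation}\label{cone}
\|v_k\|\le2\|(I-\Pi_k)v_k\|=2\|(I-\Pi_k)r\|\le\tfrac14\|v_{k+1}\|,
\end{equation}
and $\|\Pi_{k+1}v_{k+1}\|\le\|v_k\|+\|r\|+C\eps\|v_{k+1}\|\le\frac12\|v_{k+1}\|$. Since $\delta_{k+1}\le2\sqrt\eps$, we have $v_{k+1}=\sum(\xi_j-\tilde\xi_j)Z_j+O(\eps)$. So $\|v_{k+1}\|\le2\|(I-\Pi_{k+1})v_{k+1}\|\le C\eps$, and then $\delta_{k+1}\le C\eps\le\sqrt\eps$. This completes the induction. The $v_k$ are bounded, so by \eqref{cone} they all vanish, and $u=\tilde u$.

\emph{Convergence.} Along $u_k$, the function $F$ is increasing and $\xi'$ is bounded. So any locally uniform limit $u$ of a subsequence is $n$-layered on $(-\infty,0]$ with $\xi(0)=\zeta$. It has values in $[0,1]$ by \eqref{alpha}, and it does not depend on the subsequence, by uniqueness. If $x_k\to+\infty$, any limit of $u_k(\cdot,\cdot+x_k)$ or of $u(\cdot,\cdot+x_k)$ stays within $\alpha$ of $0$ for $t\le0$, so it is $0$ by \eqref{alpha}. In the same way the limit is $1$ if $x_k\to-\infty$. Hence the convergence is uniform in $x$.

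\emph{Existence.} It remains to produce one sequence $u_k$. Let $\mathcal O$ be the relatively open set of pairs $(T,\eta)\in[0,+\infty)\times\R^n$ such that the solution with initial datum $U_\eta$ is $n$-layered on $[0,T]$. The map $\Psi(T,\eta)=\xi(T)$ is continuous on $\mathcal O$, and $\Psi(0,\eta)=\eta$. If $\Psi(T,\eta)=\zeta$, then $F\le F(\zeta)<\eps$, $\|w\|\le2C_1\eps$ and $|\xi'|\le C$ on $[0,T]$. So $\Psi^{-1}(\zeta)\cap\{T\le k\}$ is a compact subset of $\mathcal O$. By the homotopy invariance of the Brouwer degree, $\Psi(k,\cdot)$ takes the value $\zeta$. A shift in time gives $u_k$.
\end{proof}

Let $\cF_n$ be the set of entire solutions that are $n$-layered on some interval $(-\infty,t_0]$, and let $\cF$ be the union of the $\cF_n$ over odd $n$. By Lemma~\ref{dyn}(a), $\cF_1$ consists of the translates of $\phi$. As in the last proof, the elements of $\cF$ tend to $1$ and $0$ as $x\to-\infty$ and $x\to+\infty$, locally uniformly in $t$. So (A) applies to them.

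Put $a=1/\lambda_0$ and $b=1/\lambda_1$. The numbers $\beta_j$ defined by $\beta_{j+1}-\beta_j=1/\nu_j$ and $\sum\beta_j=0$ are
\begin{equation}\label{beta}
\beta_j=(j-m-1)\,\frac{a+b}2+\Big({\bf 1}_{\{j\ {\rm even}\}}-\frac mn\Big)\frac{a-b}2.
\end{equation}
For $u\in\cF_n$, Lemma~\ref{dyn}(b) shows that all the $F_j(t)$, $0<j<n$, are comparable to $1/(t_0-t)$ as soon as $t_0-t\ge\theta\max_{0<j<n}1/F_j(t_0)$, where $\theta>0$ is fixed. For such $t$,
\begin{equation}\label{asy}
\xi_j(t)=\frac1n\sum_{i=1}^n\xi_i(t_0)+\beta_j\log(t_0-t)+O(1),
\end{equation}
with an error that depends only on $f$, $n$ and $\theta$.

\subsection{Proof of Theorem~\ref{th3} for $N=1$}

\emph{Step 1: up to a reflection, every transition front belongs to $\cF$.} This is an energy argument; see \cite[Theorem 2.7]{ww} for a related quantization result. Since $\Gamma_t$ is finite, the limits of $u(t,\cdot)$ at $\pm\infty$ are $0$ and $1$ in some order. The order does not depend on $t$, because $u_t$ is bounded. We may assume that $u(t,-\infty)=1$.

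The sets $D_t=\{\alpha<u(t,\cdot)<1-\alpha\}$ have uniformly bounded measure. By \eqref{alpha}, the bounded function $\mathcal E=u_x^2/2+W(u)$ satisfies, for some $\gamma'>0$,
$$\mathcal E_t-\mathcal E_{xx}=-u_{xx}^2-f(u)^2+2f'(u)u_x^2\le-\gamma'\mathcal E+C\,{\bf 1}_{D_t}.$$
Duhamel's formula from $t=-\infty$ shows that $\int_\R\mathcal E\,dx$ is bounded. The energy inequality then gives $u_t\in L^2(\R^2)$. So any limit of translates $u(\cdot+t_k,\cdot+x_k)$ with $t_k\to-\infty$ is a steady state of finite energy, that is, $0$, $1$ or $\phi(\pm\cdot+y)$.

It follows that, for very negative $t$, the function $u(t,\cdot)$ takes the value $1/2$ at an odd number of points $\zeta_j(t)$, and crosses it transversally. It also follows that the mutual distances of these points tend to $+\infty$, and that $\|u(t,\cdot)-U_{\zeta(t)}\|\to0$, as $t\to-\infty$. Their number is constant for very negative $t$, by continuity. Hence $u\in\cF_n$ for some $n=2m+1$.

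\emph{Step 2: the upper bound.} By \eqref{asy} and (A), the point $\beta_{m+1}\log(1+\max(-t,0))$ stays at bounded distance from $\Gamma_t$ for $t\in\R$. Therefore
$$d(\Gamma_t,\Gamma_s)\le|\beta_{m+1}|\log(1+|t-s|)+C.$$
By \eqref{beta}, $\beta_{m+1}=0$ if $m=0$, and $|\beta_{m+1}|\le\frac{m+1}{2n}|a-b|\le K_1$ if $m\ge1$. This is \eqref{log}.

\emph{Step 3: optimality.} Let $u=u_\zeta$ be given by Lemma~\ref{anc} with $n=3$. Take $\Gamma_t=\{\xi_1(t),\xi_2(t),\xi_3(t)\}$ for $t\le0$ and $\Gamma_t=\{0\}$ for $t>0$. As $t\to-\infty$, the gaps tend to $+\infty$ and $\|w\|\to0$. Together with (A), this shows that $u$ is a transition front. Here $(\beta_1,\beta_2,\beta_3)=\frac13(-2a-b,\,a-b,\,a+2b)$. So $d(\Gamma_t,\Gamma_0)=K_1\log|t|+O(1)$ as $t\to-\infty$, and \eqref{sharp} holds.\qed

\subsection{Gluing three fronts}

To reach the constant $1/(2\lambda)$, we need infinitely many layers. By (T), two layers of a transition front cannot annihilate each other far from all the others. So we must arrange that layers always collide in groups of three.

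For $u\in\cF$, let
$$I_t(u)=\{x\in\R;\ 1/4\le u(t,x)\le3/4\}.$$
Let $\cH(u)$ be the closure, for locally uniform convergence, of the set of all functions $u(t,\pm\cdot+y)$ with $t,y\in\R$. It is compact, and it consists of these functions, the functions $\phi(\pm\cdot+y)$, and the constants $0$ and $1$. Let $u_*\in\cF_3$ be the solution $u_\zeta$ with $\zeta_2=0$ and $F_1=F_2=\eps_3/2$ at time $0$.

\begin{lem}\label{glue}
Let $u^i\in\cF_{n_i}$ with $n_i\ge3$, for $i=1,2,3$, and let $n=n_1+n_2+n_3$. For large $L$ there are $u_L\in\cF_n$ and a time $0<s_L\le Ce^L$ with the following properties. All constants are independent of $L$ and $L'$.
\begin{itemize}
\item[(a)] If $L_k\to+\infty$ and $y_k\in\R$, every locally uniform limit of $u_{L_k}(t,x+y_k)$ is $0$, $1$, or of the form $u^i(t,\pm x+y)$.
\item[(b)] Every neighborhood of $\cH(u^1)\cup\cH(u^2)\cup\cH(u^3)\cup\cH(u_*)$ contains $\cH(u_L)$ for large $L$.
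\item[(c)] All points of $I_{s_L}(u_L)$ are within distance $C$ of $(2a+b)L/3$.
\item[(d)] If $L'\ge L$ and $t=-e^{L'}$, each point of $I_t(u_L)$ is within distance $C$ of one of the points
$$\frac{n_2a+n_3(a+b)}n\,L+\beta_jL',\qquad1\le j\le n.$$
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: juxtaposition.} For $\theta\in[1/2,2]$, put $x_1=0$, $x_2=aL$ and $x_3=aL+\theta bL$. Fix a very negative time $t_*$. Let $\zeta\in\R^n$ list, in increasing order, the layer positions at time $t_*$ of the three solutions
$$u^1(t,x),\qquad u^2(t,x_2-x),\qquad u^3(t,x-x_3).$$
We can make $F(\zeta)$ as small as we wish, for all large $L$, by the choice of $t_*$. Set $u(t,x)=u_\zeta(t-t_*,x)$. By Lemma~\ref{anc}, $u$ depends continuously on $\theta$.

For $t\le t_*$ we have $F\le F(\zeta)$, $\|w\|\le2C_1F(\zeta)$ and $|\xi'|\le C$. So any limit of $u(t,x_i+(-1)^{i-1}x)$ as $L\to+\infty$ is $n_i$-layered on $(-\infty,t_*]$, and it has the same positions as $u^i$ at time $t_*$. By uniqueness it is $u^i$. Around points whose distance to $\{x_1,x_2,x_3\}$ tends to $+\infty$, the limit is the constant $0$ or $1$ prescribed by $U_\zeta$, as in the proof of Lemma~\ref{anc}. Thus
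\begin{equation}\label{jux}
u(t,x)-\big(u^1(t,x)+u^2(t,x_2-x)+u^3(t,x-x_3)-1\big)\to0\quad\hbox{as }L\to+\infty,
\end{equation}
uniformly in $x$ and $\theta$, and locally uniformly in $t$. This gives (a), whatever the choice of $\theta$.

\emph{Step 2: the three surviving layers.} In Steps 2 and 3, the symbols $\xi$, $w$ and $F=\max(F_1,F_2)$ refer to the decomposition with three layers. By (A) and \eqref{jux}, there is a fixed time $T>0$ at which, for large $L$, the solution $u$ is $3$-layered with $\|w(T)\|\le\eps_3$ and $\xi_i(T)=x_i+O(1)$. It stays $3$-layered until $F$ reaches $\eps_3$.

Lemma~\ref{dyn}(a) gives $|\xi'|\le C(F+2^{-(t-T)/\tau})$, and $F(T)\le Ce^{-L/2}$. By a continuity argument, $\xi$ moves by $O(1)$ between $T$ and $T'=T+L^2$. On this interval $F_1$ and $F_2$ are comparable to $e^{-L}$ and $e^{-\theta L}$ respectively. In particular $2^{-(t-T)/\tau}\le F(t)$ at $t=T'$. By Lemma~\ref{dyn}(a) this inequality persists for $t\ge T'$, and so $\|w\|\le2C_1F$ from time $T'$ on.

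\emph{Step 3: choice of $\theta$.} By Lemma~\ref{dyn}(b), $F$ is strictly increasing after $T'$, and it reaches $\eps_3/2$ at a time $s\le T'+C/F(T')$. This time and the values $F_j(s)$ depend continuously on $\theta$. The same lemma shows that
\begin{equation}\label{shoot}
F_j(s)=\eps_3/2\quad\Longrightarrow\quad\frac1{F_j(T')}\le C(1+s-T')\le\frac C{F(T')}.
\end{equation}
For large $L$, it follows that $F_1(s)<F_2(s)$ if $\theta=1/2$, and that $F_1(s)>F_2(s)$ if $\theta=2$. We choose $\theta$ with $F_1(s)=F_2(s)=\eps_3/2$, and we call $u_L$ and $s_L$ the corresponding solution and time.

By \eqref{shoot}, $\theta L=L+O(1)$, and $s_L-T'$ is comparable to $e^L$. At time $s_L$ the two gaps are independent of $L$, and the mean position is $(x_1+x_2+x_3)/3+O(1)$. This gives (c). At time $t_*$, the $n-1$ quantities $F_j(\zeta)$ are at least $e^{-L}/C$, and the mean of $\zeta$ is $(n_2x_2+n_3x_3)/n+O(1)$. So (d) follows from \eqref{asy}.

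\emph{Step 4: proof of (b).} By compactness, it suffices to show that any limit $v$ of $u_{L_k}(t_k,\cdot+y_k)$, with $L_k\to+\infty$, belongs to the stated union. Write $s_k=s_{L_k}$. Along a subsequence, one of the following cases occurs.

If $t_k$ is bounded, we use (a). If $t_k\to-\infty$, then $F$ and $\|w\|$ tend to $0$ in the decomposition with $n$ layers, by Lemma~\ref{dyn}. If $t_k\to+\infty$ and $s_k-t_k\to+\infty$, the same is true of the decomposition with three layers. In these two cases $v$ is $0$, $1$ or $\phi(\pm\cdot+y)$.

For the remaining cases, note that $u_{L_k}(s_k+t,\xi_2(s_k)+x)\to u_*(t,x)$ uniformly in $x$ and locally uniformly in $t$, by Lemma~\ref{anc}. So $v\in\cH(u_*)$ if $t_k-s_k$ is bounded. If $t_k-s_k\to+\infty$, the two parts of (A) show that $v$ is $0$, $1$ or a translate of $\phi$.
\end{proof}

\subsection{Proof of \eqref{sharp} for $N\ge2$}

\emph{Step 1: an inductive construction.} Let $\delta_i=2^{-i-2}$. For $r>0$, let $O_i(r)$ be the set of functions $v\in C(\R)$ such that either $v(0)\notin[\delta_i,1-\delta_i]$, or
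$$\min_{[-r,r]}v<\delta_i\quad\hbox{and}\quad\max_{[-r,r]}v>1-\delta_i.$$
These sets are open and increase with $r$. For $u\in\cF$ they cover the compact set $\cH(u)$, so one of them contains it. We construct $u_k\in\cF$, numbers $r_k$, and times $t_k<s_k$ with $s_k-t_k\ge k$, such that
\begin{equation}\label{ind}
\cH(u_k)\cup\cH(u_*)\subset O_i(r_i),\qquad d\big(I_{t_i}(u_k),I_{s_i}(u_k)\big)>\Big(\frac1{2\lambda}-\frac1i\Big)\log(s_i-t_i)\qquad(1\le i\le k).
\end{equation}

Start with $u_0=u_*$. Suppose that $u_{k-1}\in\cF_{n_0}$ has been constructed, and choose $r_k$ such that $\cH(u_{k-1})\cup\cH(u_*)\subset O_k(r_k)$. Let $\mathcal G$ be the set of elements of $\cF\setminus\cF_1$ that satisfy the first condition in \eqref{ind} for $i\le k$ and the second one for $i<k$. It contains $u_{k-1}$. If $u^1,u^2,u^3\in\mathcal G$, then $u_L\in\mathcal G$ for large $L$. Indeed, the first condition follows from Lemma~\ref{glue}(b). If the second failed for arbitrarily large $L$, then by Lemma~\ref{glue}(a) it would fail for one of $u^1,u^2,u^3$.

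By repeatedly adding two copies of $u_{k-1}$, we see that $\mathcal G$ contains a solution $u^3$ with $Jn_0$ layers, for every odd $J$. We glue it to $u^1=u^2=u_{k-1}$, so that $n=2m+1=(J+2)n_0$. Put
$$p=\frac{a+J(a+b)}{J+2}-\frac{2a+b}3,\qquad q=-\frac{\beta_m+\beta_{m+1}}2=\frac{a+b}4-\frac{a-b}{4n}.$$
As $J\to+\infty$, we have $p\to(a+2b)/3$ and $q\to(a+b)/4$. So $p>q>0$ for large $J$. Replacing $J$ by $J+2$ changes the parity of $m$, so we can also arrange that $\nu_m=\lambda$. We fix such a $J$.

Let $L'=pL/q>L$ and $t=-e^{L'}$. Among the points in Lemma~\ref{glue}(d), those with indices $m$ and $m+1$ are at distance $L'/\lambda$ from each other, and their midpoint is exactly $(2a+b)L/3$. With Lemma~\ref{glue}(c), this gives
$$d\big(I_t(u_L),I_{s_L}(u_L)\big)\ge\frac{L'}{2\lambda}-C,\qquad\log(s_L-t)=L'+O(1).$$
For large $L$ we can therefore take $u_k=u_L$, $t_k=t$ and $s_k=s_L$.

\emph{Step 2: passage to the limit.} Translate each $u_k$ in space so that $u_k(0,0)=1/2$. This does not affect \eqref{ind}. A subsequence converges to an entire solution $0<u<1$. By \eqref{ind}, for every $i$,
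\begin{equation}\label{sep}
d\big(\{u(t_i,\cdot)=1/2\},\{u(s_i,\cdot)=1/2\}\big)\ge\Big(\frac1{2\lambda}-\frac1i\Big)\log(s_i-t_i).
\end{equation}
Moreover, if $\delta_i<u(t,x)<1-\delta_i$, then $[x-r_i,x+r_i]$ contains a point where $u(t,\cdot)\le\delta_i$ and one where $u(t,\cdot)\ge1-\delta_i$. By the gradient bound of Theorem~\ref{th1}, these points are the centers of intervals where $u<1/2$ and $u>1/2$ respectively. The lengths of these intervals tend to $+\infty$ with $i$.

\emph{Step 3: the limit is a transition front in $\R^N$.} Let $S_t^+$ be the interior of the union of the intervals $[j,j+1]$, $j\in\Z$, for which $u(t,j)\ge1/2$. Define $S_t^-$ in the same way with $u(t,j)<1/2$. The common boundary of these sets is contained in $\Z$, and each of its points is within distance $1$ of $\{u(t,\cdot)=1/2\}$. By Step~2, the sets $S_t^\pm$ satisfy (i) and (ii) of Definition~\ref{def}.

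They also satisfy (iv). Indeed, for large $i$, Step~2 shows that every point where $\delta_i<u<1-\delta_i$ is within distance $r_i$ of both $S_t^+$ and $S_t^-$. If $x\in S_t^+$ is at distance more than $r_i+1$ from $S_t^-$, then $u(t,\cdot)$ omits $(\delta_i,1-\delta_i)$ on $[x-1,x+1]$ and is at least $1/2$ somewhere there. So $u(t,x)\ge1-\delta_i$. The argument in $S_t^-$ is the same.

Finally, regard $u(t,x_1)$ as a solution in $\R^N$, and set
$$\Omega_t^\pm=\Big\{x\in\R^N;\ x_1+\frac1\pi\arctan x_N\in S_t^\pm\Big\}.$$
These are the images of $S_t^\pm\times\R^{N-1}$ under a homeomorphism that moves points by less than $1/2$. So (i), (ii) and (iv) still hold. Condition (iii) holds because $\Gamma_t$ is contained in the graph $x_N=-\tan(\pi x_1)$ over the open set $\{x_1\notin\Z+1/2\}$. Thus $u$ is a transition front in $\R^N$. Now \eqref{sep} and \eqref{log} give \eqref{sharp}, and Theorem~\ref{th3} is proved.\qed

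\end{document}
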